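\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\sZ}{{}^*\mathbb Z}
\newcommand{\sQ}{{}^*\mathbb Q}
\newcommand{\sR}{{}^*\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\Dio}{\mathbf{Dio}}
\newcommand{\Rdio}{\mathbf{Rdio}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{Transcendence of polyhedral codings of toral translations}
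\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The refined Diophantine exponent gives transcendence results for numbers whose digits code a rotation of the circle by intervals. In higher dimension this exponent can be equal to $1$, and it then gives no information. We prove that a real number whose expansion in an integer base codes a translation of a torus of any dimension, with respect to any finite partition into polytopes, is rational or transcendental. No Diophantine condition is needed, and the analogous statement holds in Pisot and Salem bases. The result applies to billiard words in cubes of every dimension, whose complexity can be polynomial of any degree, and to bracket words such as $\lfloor n\sqrt2\rfloor\lfloor n\sqrt3\rfloor \bmod 2$. The proof does not use the Subspace Theorem. It combines Liouville's inequality with the geometry of lattice points in polytopes.
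\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mathbf a=a_0a_1\cdots$ be an infinite word over $\{0,\ldots,b-1\}$. Borel's normality conjecture predicts that $\sum a_nb^{-n}$ is rational or transcendental whenever $\mathbf a$ has zero entropy. Most known cases come from repetitions in $\mathbf a$. The \emph{Diophantine exponent} $\Dio(\mathbf a)$ is the supremum of the $\rho$ for which $\mathbf a$ has prefixes $UV^w$ with $|V|$ arbitrarily large and $|UV^w|\geq\rho|UV|$. By the Subspace Theorem, the prediction holds when $\Dio(\mathbf a)>1$ \cite{ABL,AB,AB2}. This covers the words whose complexity $p(n)$ is $O(n)$, and quantitative versions gain a power of $\log n$ \cite{BE,Ste}.

Nguyen \cite{N1} introduced the \emph{refined Diophantine exponent} $\Rdio$, which allows mismatches confined to a bounded number of short intervals and gives access to more algebraic bases. In \cite[Sections~7 and~8]{N2}, Nguyen proved that $\Rdio=\infty$ for all non-trivial codings of irrational rotations by intervals, and began the study of this exponent for bracket words. Earlier transcendence results for rotations include \cite{FM,AC,LOW}.

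The obvious next case is a translation of $\R^d/\Z^d$ coded by boxes or polytopes, and here these criteria break down. For a typical translation, a shift by $q$ moves the orbit by at least $q^{-1/d-o(1)}$. This creates at least $q^{1-1/d-o(1)}$ scattered mismatches among $q$ consecutive letters. The results of \cite{KLOSW,SS} do concern higher-dimensional translations, but they use partitions into Rauzy fractals, which are adapted to the translation and preserve long repetitions. Our main result settles the polyhedral case in every dimension.

A \emph{polytope} is a bounded set defined by finitely many affine inequalities, strict or not, with real coefficients. A word $\mathbf a$ is a \emph{polyhedral coding} if
\[
a_n=c(\{n\theta+x\})\qquad(n\geq0),
\]
where $\theta,x\in\R^d$, the fractional part is taken coordinatewise, and $c$ is constant on each member of a finite partition of $[0,1)^d$ into polytopes.

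\begin{theorem}\label{thm:main}
Let $\beta$ be a Pisot or Salem number, for instance an integer $b\geq2$. Let $\mathbf a$ be a polyhedral coding with letters in $\Q(\beta)$. Then the number
\[
\xi=\sum_{n\geq0}a_n\beta^{-n}
\]
belongs to $\Q(\beta)$ or is transcendental. In particular, the base-$b$ expansion of an irrational algebraic number is never a polyhedral coding.
\end{theorem}

There is no condition on $d$, $\theta$, $x$ or the polytopes. For $d\geq2$ the statement was, to our knowledge, available only in special situations, such as when $\theta$ is so well approximable that $\Dio(\mathbf a)>1$.

\subsection{Bracket words}
Polyhedral codings are bracket words in the sense of Adamczewski and Konieczny \cite{AK}. Bracket words have polynomial complexity \cite[Theorem~A]{AK}, so Borel's conjecture predicts the dichotomy for all of them. We obtain it for those built from linear expressions. Call a map $\mathbb N\to\R$ \emph{generalized linear} if it is obtained from affine maps by sums, multiplication by real constants, and integer parts.

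\begin{corollary}\label{cor:bracket}
Let $g_1,\ldots,g_t$ be generalized linear maps, let $P\in\Z[X_1,\ldots,X_t]$, and let $a_n\in\{0,\ldots,b-1\}$ be the residue of $P(\lfloor g_1(n)\rfloor,\ldots,\lfloor g_t(n)\rfloor)$ modulo $b\geq2$. Then $\sum a_nb^{-n}$ is transcendental, unless $\mathbf a$ is eventually periodic.
\end{corollary}

Even the simplest examples lie outside the range of the criteria above.

\begin{proposition}\label{prop:example}
Let $a_n=\lfloor n\sqrt2\rfloor\lfloor n\sqrt3\rfloor\bmod2$. Then $\Rdio(\mathbf a)=\Dio(\mathbf a)=1$ and $p(n)\gg_\epsilon n^{2-\epsilon}$ for every $\epsilon>0$. The number $\sum a_nb^{-n}$ is transcendental for every integer $b\geq2$.
\end{proposition}

\subsection{Billiard words}
Consider a billiard trajectory in $[0,1]^{d+1}$ that never hits two faces at once. Write the letter $j\in\{0,\ldots,d\}$ each time it hits a face orthogonal to the $j$-th axis. The resulting word codes a translation of a $d$-dimensional torus by parallelotopes. It is Sturmian for $d=1$ and irrational slope. For generic directions, its complexity is $n^2+n+1$ when $d=2$ and has order $n^d$ in general \cite{AMST,Bary}.

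\begin{corollary}\label{cor:billiard}
Let $\mathbf a$ be a billiard word in $[0,1]^{d+1}$ whose direction is not proportional to a rational vector. Then $\sum a_nb^{-n}$ is transcendental for every integer $b>d$.
\end{corollary}

\subsection{The method}
The truncations of $\sum a_nz^n$ count lattice points in polytopes. Multiplication by a bounded number of binomials $1-z^v$ turns such a polynomial of degree $X$ into one with $O(X^\delta)$ terms. This fact is a relative of Barvinok's theorem on short rational generating functions \cite{Barv}. An algebraic equation for $\xi$ thus becomes a relation between sparse polynomials, and such a relation splits at every long gap. The use of gaps in the powers of a sparse series is classical; see Knight \cite{Kni}, Bailey, Borwein, Crandall and Pomerance \cite{BBCP}, and Kaneko \cite{Kan} for Pisot and Salem bases.

Those works use the positivity of the digits to show that some part of the relation does not vanish. Our polynomials have coefficients of both signs, and this is the main difficulty. We replace positivity by a descent. Near a well-chosen mismatch, a relation of degree $k$ yields a relation of degree $k-1$ at a smaller scale. We control its leading coefficient by using the fact that all mismatches come from a fixed number of hyperplanes.

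\subsection*{Organization}
Section~\ref{sec:prelim} contains conventions and facts about progressions and sparse polynomials. Section~\ref{sec:polytopes} treats lattice points in polytopes. In Section~\ref{sec:periodic} we construct periodic approximations of $\mathbf a$, and in Section~\ref{sec:mismatches} we study their mismatches. Theorem~\ref{thm:main} is proved in Section~\ref{sec:descent} and its consequences in Section~\ref{sec:applications}. Section~\ref{sec:final} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Orders of magnitude}
The proof involves many scales, so we work in the ultrapower $\sR$ of $\R$ along a non-principal ultrafilter on $\mathbb N$. Ordinary objects are called \emph{standard}, and ultraproducts of ordinary objects are called \emph{internal}. We use transfer and countable saturation. The latter says that a decreasing sequence of non-empty internal sets has non-empty intersection.

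The word \emph{finite} has its standard meaning. All indices, ranks, constants $C$ and exponents $\epsilon,\delta,\eta,\tau$ are standard. For $Y>0$ we write $X=O(Y)$, $X\ll Y$ or $Y\gg X$ if $|X|\leq CY$ for some standard $C$. We write $X=o(Y)$ if this holds for every standard $C>0$.

We fix an infinitely large integer $N$. A number or vector is \emph{moderate} if its norm is at most $N^C$ for some $C$, and \emph{negligible} if its norm is at most $N^{-C}$ for every $C$. For $L\geq1$ we put
\[
\cI(L)=\{w\in\sQ: w=O(L)\}.
\]
This is a vector space over the standard field $\Q$.

An internal set is \emph{bounded} if it lies in a ball whose radius belongs to $\sR$. A bounded internal set $A\subset\sZ$ has a cardinality $|A|\in{}^*\mathbb N$. We denote by $|A|_L$ the largest cardinality of an internal subset whose points are at mutual distances greater than $L$. Up to a factor $2$, this is the number of intervals of length $L$ needed to cover $A$.

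\subsection{Progressions}
A \emph{progression} of rank at most $\rho$ is a set
\[
B=\{m_1u_1+\cdots+m_\rho u_\rho:\ m_l\in\sZ,\ |m_l|\leq M_l\},
\]
where $u_l,M_l\in\sZ$ and $M_l\geq1$. We write $CB$ for the progression with bounds $CM_l$, and $\langle B\rangle\subset\sQ$ for the span of $B$ over $\Q$. Thus $w\in\langle B\rangle$ if and only if a non-zero standard integer multiple of $w$ lies in some $CB$. Finitely many translates of $B$ cover $CB$, so $|CB|\ll|B|$ and $|CB|_L\ll|B|_L$. A sum of two progressions is a progression, and $|B+B'|_L\ll|B|_L|B'|_L$.

An internal set $A$ is a \emph{piece with progression $B$} if $x+B\subset A\subset x+CB$ for some $x$ and $C$. The next lemma is a form of the discrete John theorem; compare \cite[Chapter~3]{TV}.

\begin{lemma}\label{lem:convex}
Let $\cK\subset\sR^\rho$ be a bounded internal convex set, and let $\phi\colon\sZ^\rho\to\sZ$ be an internal homomorphism.
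\begin{itemize}
\item[(i)] The set $\phi(\cK\cap\sZ^\rho)$ is a finite union of pieces with progressions of rank at most $\rho$.
\item[(ii)] If $\cK$ is a symmetric convex body, then $\bigcup_C\phi(C\cK\cap\sZ^\rho)=\bigcup_CCB$ for a progression $B$ of rank at most $\rho$. Moreover $B\subset\phi(C\cK\cap\sZ^\rho)$ for some $C$.
\end{itemize}
\end{lemma}

\begin{proof}
By reduction theory, for every norm the lattice has a basis $(e_l)$ such that $\|\sum t_le_l\|\gg\max|t_l|\,\|e_l\|$, with a constant depending only on $\rho$. For (ii), take the norm with unit ball $\cK$. Keep the $e_l$ with $\|e_l\|=O(1)$, and put $u_l=\phi(e_l)$ and $M_l=\lceil1/\|e_l\|\rceil$.

We prove (i) by induction on $\rho$, the case $\rho=0$ being trivial. If the lattice points of $\cK$ lie in finitely many hyperplanes, then they lie in finitely many affine lattices of smaller rank, and the induction hypothesis applies. Suppose they do not. By John's theorem there are a Euclidean norm and a point $o$ such that $\cK$ contains the open ball of radius $1$ about $o$ and lies in the closed ball of radius $\rho$. We have $\|e_l\|\leq1/(4\rho)$ for all $l$, since otherwise the $l$-th coordinate would take finitely many values on $\cK\cap\sZ^\rho$. Hence some lattice point $\lambda$ satisfies $\|\lambda-o\|\leq1/4$. Take $x=\phi(\lambda)$, $u_l=\phi(e_l)$ and $M_l=\lfloor1/(4\rho\|e_l\|)\rfloor$.
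\end{proof}

A small progression occupies few scales.

\begin{lemma}\label{lem:scales}
Let $B$ be a progression of rank at most $\rho$ with $|B|_L\ll N^\delta$, and let $\tau>(\rho+1)\delta$. Then $\langle B\rangle$ does not contain positive elements $w_0,\ldots,w_\rho$ with $w_0\gg N^\tau L$ and $w_{j+1}\gg N^\tau w_j$ for $0\leq j<\rho$.
\end{lemma}

\begin{proof}
Let $I$ be the set of $l$ with $|u_l|>L$. Looking at the multiples of $u_l$ in $B$, we find $M_l\ll N^\delta$ for $l\in I$ and $M_l|u_l|\ll N^\delta L$ for $l\notin I$. Suppose that the $w_j$ exist. After multiplying them by a standard integer, we can write
\[
w_j=\sum_{l\in I}m_{j,l}u_l+O(N^\delta L),\qquad m_{j,l}\in\sZ,\quad m_{j,l}\ll N^\delta.
\]
By Cramer's rule, the $\rho+1$ vectors $(m_{j,l})_l$ satisfy a non-trivial linear relation with integer coefficients $t_j\ll N^{\rho\delta}$. Hence $\sum t_jw_j=O(N^{(\rho+1)\delta}L)$. For the largest $j$ with $t_j\neq0$ this gives $w_j=o(w_j)$, which is impossible.
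\end{proof}

\subsection{Sparse polynomials}
Let $\beta$ be a Pisot or Salem number. Put $\alpha=1/\beta$, $K=\Q(\beta)$ and $g=[K:\Q]$. By a \emph{polynomial} in $z$ we mean an internal Laurent polynomial $F=\sum F_nz^n$ with coefficients in $\sZ[\beta]$. We put
\[
\supp F=\{n:F_n\neq0\},\qquad \|F\|=\sum_n\max_{\iota\colon K\to\mathbb C}|\iota(F_n)|.
\]
This norm is submultiplicative, and $|\supp F|\leq\|F\|$. The \emph{part} of $F$ on a set $I$ is $\sum_{n\in I}F_nz^n$. A \emph{binomial} is a polynomial $1-z^v$ with $v>0$, and $v$ is its \emph{step}. A \emph{product of binomials} always has finitely many factors, so its norm is $O(1)$ and its value at $\alpha$ lies in $(0,1]$.

Suppose that $\supp F\subset(-\infty,t]$ with $t\in\sZ$. Then $\beta^tF(\alpha)$ is an algebraic integer whose images under the other embeddings of $K$ have modulus at most $\|F\|$. Taking the norm, we obtain
\begin{equation}\label{eq:liouville}
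F(\alpha)=0\qquad\text{or}\qquad|F(\alpha)|\geq\alpha^t\|F\|^{-g}.
\end{equation}

We call $F$ \emph{tame} if its coefficients lie in a finite standard set and, for some $C$, each coset of $\Z$ in $\sZ$ contains at most $C$ points of $\supp F$. Multiplication by a binomial preserves tameness. Given a standard integer $J$, cut a tame polynomial $F$ at all gaps of length greater than $J$ in its support, and call the resulting parts \emph{chains}. A chain has at most $C$ terms, so its norm is bounded independently of $J$. By \eqref{eq:liouville}, we can fix $J$ so large that a chain which does not vanish at $\alpha$ is larger in modulus than the sum of the moduli of all later terms. Consequently:
\begin{equation}\label{eq:chains}
\text{an internal sum of chains vanishes at $\alpha$ only if each of them does.}
\end{equation}
Let $\widetilde F$ be the sum of the chains that do not vanish at $\alpha$. Then $\widetilde F(\alpha)=F(\alpha)$. For $x\in\sZ$, let $F[x]$ denote the finite sum $\sum_{n\in x+\Z}F_n\alpha^n$. Then
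\begin{equation}\label{eq:local}
F[x]=\widetilde F[x]\ \text{ for all }x,\qquad F[x]\neq0\ \text{ for }x\in\supp\widetilde F.
\end{equation}

\section{Lattice points in polytopes}\label{sec:polytopes}

All objects in this section are standard. For a function $F$ on $\Z^r$ and $v\in\Z^r$, put $\Delta_vF(\lambda)=F(\lambda)-F(\lambda-v)$.

\begin{proposition}\label{prop:polytope}
For $r,m\geq1$ and $\epsilon>0$ there is $C=C(r,m,\epsilon)$ with the following property. Let $X\geq2$ be an integer, and let $P\subset[-X,X]^r$ be a polytope defined by $m$ inequalities. Let $\cK$ be a symmetric convex body containing all differences of lattice points of $P$. Then there are non-zero lattice points $v_1,\ldots,v_k\in\frac15\cK$, with $0\leq k\leq C$, such that $\Delta_{v_1}\cdots\Delta_{v_k}1_P$ is non-zero at no more than $CX^\epsilon$ lattice points.
\end{proposition}

\begin{proof}
Implied constants depend only on $r,m,\epsilon$. Consider one of the inequalities defining $P$. There is an affine function which is $\geq1$ at the lattice points of the cube $[-X,X]^r$ that satisfy it, and $\leq0$ at the other lattice points of the cube. Such functions form a polyhedron with a vertex. By Cramer's rule, one of them has integer coefficients of size $O(X^r)$. Adding the inequalities of the cube, we get
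\[
P\cap\Z^r=\{\lambda\in\Z^r: g_j(\lambda)>c_j\text{ for }1\leq j\leq m+2r\}.
\]
Here the $g_j$ are integer linear forms, $c_j\in\frac12+\Z$, and $g_j-c_j\leq X^A$ on $P\cap\Z^r$ for some $A=A(r)$.

Let $\mathcal G=\{\frac14X^{l\epsilon/r}:0\leq l\leq\lceil r(A+2)/\epsilon\rceil\}$. For each $t\in\mathcal G^{m+2r}$, choose a non-zero $v_t\in\Z^r$ with $|g_j(v_t)|\leq t_j$ for all $j$, if there is one. Let $F=(\prod_t\Delta_{v_t})1_P$, and let $S$ be the set of sums of subfamilies of the $v_t$. The number of factors and the size of $S$ are $O(1)$.

Suppose that $F(\lambda)\neq0$, and put
\[
d_j=\min_{s\in S}|g_j(\lambda-s)-c_j|\in[1/2,X^A].
\]
Let $t_j$ be the largest element of $\mathcal G$ smaller than $d_j$, so that $d_j\leq X^{\epsilon/r}t_j$. If $v_t$ existed, we would have $1_P(\lambda-s)=1_P(\lambda-s-v_t)$ for all $s\in S$, and hence $F(\lambda)=0$. So $v_t$ does not exist.

Now let $\lambda,\lambda'$ be points of the support of $F$ with the same $t$ and, for each $j$, the same minimizing $s$. Then $|g_j(\lambda-\lambda')|\leq2X^{\epsilon/r}t_j$ for all $j$. Since $v_t$ does not exist, $\lambda$ and $\lambda'$ are equal or incongruent modulo $\lceil2X^{\epsilon/r}\rceil$. The support of $F$ therefore has $O(X^\epsilon)$ points.

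It remains to remove the vectors outside $\frac15\cK$. Let $v$ be the longest of the $k$ current vectors for the norm defined by $\cK$, and suppose that $\|v\|>1/5$. Write $F=\Delta_vF'$, where $F'$ is obtained from $1_P$ by applying the other factors. The support of $F'$ has diameter at most $1+k\|v\|\leq(k+5)\|v\|$, so each coset of $\Z v$ contains at most $k+6$ of its points. Each coset that meets it also meets the support of $F$. Removing $v$ thus multiplies our bound by at most $k+6$. We repeat this as long as necessary.
\end{proof}

\section{Periodic approximations}\label{sec:periodic}

\subsection{A reduction}
Let $\mathbf a$ and $\xi$ be as in Theorem~\ref{thm:main}. Let $t$ be the number of connected components of the closure of $\Z\theta$ in $\R^d/\Z^d$. If this closure is finite, then $\mathbf a$ is periodic and $\xi\in K$. Otherwise $t\theta\equiv A\theta'\pmod{\Z^d}$, where $A$ is an integer matrix, and $1$ and the coordinates of $\theta'$ are linearly independent over $\Q$. We have $\xi=\sum_na_n'\beta^{-tn}$ with
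\[
a'_n=\sum_{0\leq j<t}\beta^{-j}c(\{A\{n\theta'\}+j\theta+x\}).
\]
This is again a polyhedral coding, and $\beta^t$ is a Pisot or Salem number that generates $K$. After multiplying $\xi$ by an integer, we may therefore assume that $x=0$, that $1,\theta_1,\ldots,\theta_d$ are linearly independent over $\Q$, and that the letters lie in $\Z[\beta]$.

Put $r=d+1$ and $e=(1,\theta)$. For $\lambda=(n,\mathbf m)\in\R\times\R^d$, put
\[
\pi(\lambda)=n,\qquad y(\lambda)=n\theta-\mathbf m,\qquad\text{so that}\qquad\lambda=\pi(\lambda)e-(0,y(\lambda)).
\]
We use the maximum norm $|\cdot|$ on vectors. Extend $c$ by $0$ outside $[0,1)^d$. Then $a_n$ is the sum of $c(y(\lambda))$ over the lattice points $\lambda$ with $\pi(\lambda)=n$. There are non-zero linear forms $\ell_1,\ldots,\ell_m$ on $\R^r$ that factor through $y$, and real numbers $\gamma_1,\ldots,\gamma_m$, such that $c(y(\lambda))$ depends only on the signs $\sgn(\ell_j(\lambda)-\gamma_j)\in\{-1,0,1\}$.

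\subsection{Separation of mismatches}
Let $\Lambda$ be the group of moderate points of $\sZ^r$. For $v\in\Lambda$, put
\[
E_j(v)=\{\lambda\in\Lambda:\pi(\lambda)\geq0,\ |y(\lambda)|\leq2,\ \sgn(\ell_j(\lambda+v)-\gamma_j)\neq\sgn(\ell_j(\lambda)-\gamma_j)\}.
\]
When $y(v)$ is small, these points account for the mismatches between $\mathbf a$ and its shift by $\pi(v)$. The next lemma says that two mismatches caused by the same hyperplane are either close together or very far apart. It takes the place of a Diophantine hypothesis.

\begin{lemma}\label{lem:separation}
There is a moderate integer $L_0\geq N$ with the following property. For every moderate $L$, there are a moderate integer $R\geq N$ and closed symmetric internal convex sets $\cB_1,\ldots,\cB_m\subset\{|y|\leq4\}$, with non-empty interior, such that:
\begin{itemize}
\item[(i)] for every standard $C$, a lattice point $w\in C\cB_j$ with $|\pi(w)|\leq L$ satisfies $|\pi(w)|\leq L_0$;
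\item[(ii)] if $v\in\Lambda$, $\pi(v)>0$ and $|y(v)|\leq1/R$, then $E_j(v)-E_j(v)\subset\cB_j$.
\end{itemize}
\end{lemma}

\begin{proof}
We use two consequences of Cramer's rule. A subspace of $\sR^r$ is spanned by points of $\Lambda$ if and only if it is defined by linear forms with moderate integer coefficients. The unit vectors of such a subspace have moderate coordinates in any basis taken from $\Lambda$.

Choose a maximal linearly independent family of moderate integer forms $h$ for which $h(e)$ is negligible, and let $U$ be their common kernel. The orthogonal projection $e'$ of $e$ on $U$ differs from $e$ by a negligible vector. Let $v$ be as in (ii), with $R$ moderate and large enough. Each form of the family takes at $v$ an integer value of modulus less than $1$, so $v\in U$.

We treat each $j$ separately, and take the largest of the resulting values of $L_0$ and of $R$. Write $(\ell,\gamma)=(\ell_j,\gamma_j)$. If $\ell$ vanishes on $U$, then $E_j(v)$ is empty and we take $\cB_j=\{|y|\leq4,\,|\pi|\leq1\}$. Otherwise, multiply $(\ell,\gamma)$ by a positive element of $\sR$ so that $\ell|_U$ has norm $1$. Since $v-\pi(v)e'$ lies in $U$ and has norm $O(1/R)$, we have
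\begin{equation}\label{eq:ellv}
\ell(v)=\pi(v)\ell(e')+O(1/R).
\end{equation}

\textbf{Case 1}: $\ell(e')$ is negligible. Let $V$ be the span of the $w\in\Lambda$ with $\ell(w)$ negligible. The norm of $\ell|_V$ is negligible, so $V$ does not contain $U$. Hence some moderate integer form $h$ vanishes on $V$ but not on $U$. By maximality, $h(e)$ is not negligible. For $w\in V$ we have $\pi(w)h(e)=h(0,y(w))$. So there is a moderate $L_0$, independent of $L$, such that $|\pi(w)|\leq L_0$ whenever $w\in V$ and $|y(w)|\leq N$.

Let $\kappa$ be the minimum of $1$ and of the values $|\ell(w)|$ at the lattice points with $|y(w)|\leq N$ and $L_0<|\pi(w)|\leq L$. The minimum is attained and these points are outside $V$, so $\kappa$ is not negligible. Take $\cB_j=\{|y|\leq4,\,|\ell|\leq\kappa/N\}$ and $R\geq N^2/\kappa$. Then (i) holds. Two points $\lambda,\lambda'$ of $E_j(v)$ satisfy $|\ell(\lambda-\lambda')|\leq|\ell(v)|$, and $|\ell(v)|\leq\kappa/N$ by \eqref{eq:ellv}. This gives (ii).

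\textbf{Case 2}: $\ell(e')$ is not negligible. Let $V$ be the span of the $w\in\Lambda$ with $\ell(w)$ moderate. Then $V\supset U$, and $\ell|_V$ has moderate norm. Let $\Lambda'$ be the set of $\lambda\in\Lambda$ such that $|y(\lambda)|\leq3$ and $\ell(\lambda)-\gamma$ is moderate. It contains $E_j(v)$ and $E_j(v)+v$, because $\ell(v)$ is moderate. If $\Lambda'$ is empty, we choose $\cB_j$ as when $\ell|_U=0$.

Otherwise fix $\lambda_0\in\Lambda'$. For $\lambda\in\Lambda'$, the vector $\lambda-\lambda_0-\pi(\lambda)e'$ lies in $V$ and has norm $O(1+|\lambda_0|)$. Hence $|\ell(\lambda)-\gamma-\pi(\lambda)\ell(e')|$ has a moderate bound independent of $\lambda$. So there is a moderate $L_0$, independent of $L$, such that $\ell(\lambda)-\gamma$ has the sign of $\ell(e')$ for all $\lambda\in\Lambda'$ with $\pi(\lambda)>L_0/N$. It follows that $0\leq\pi\leq L_0/N$ on $E_j(v)$. We take $\cB_j=\{|y|\leq4,\,|\pi|\leq L_0/N\}$.
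\end{proof}

\subsection{A sequence of scales}
We define moderate integers $L_0<q_1<L_1<q_2<\cdots$ inductively. Given $L_{i-1}$, apply Lemma~\ref{lem:separation} with $L=NL_{i-1}$ to obtain $R_i$. We may assume that the sequence $(R_i)$ increases. Taking a multiple of a point given by Dirichlet's theorem, we find $v_i\in\Lambda$ with
\[
|y(v_i)|\leq1/R_i,\qquad q_i:=\pi(v_i)\geq NL_{i-1}.
\]
Put $L_i=N^3q_i$ for $i\geq1$, and $\cI_i=\cI(L_i)$ for $i\geq0$. Define
\[
U_i=\sum_{0\leq n<q_i}a_nz^n,\qquad f_i=\frac{U_i}{1-z^{q_i}},\qquad\xi_i=f_i(\alpha),\qquad h_i=f_{i+1}-f_i.
\]
Then $\xi-\xi_i=O(\alpha^{q_i})$. Let
\[
Y_i=(1-z^{q_i})(1-z^{q_{i+1}})h_i=(U_{i+1}+z^{q_{i+1}}U_i)-(U_i+z^{q_i}U_{i+1}).
\]
Comparing both terms with the prefix of $\mathbf a$ of length $q_i+q_{i+1}$, we get
\begin{equation}\label{eq:Y}
Y_i=z^{q_i}\sum_{0\leq n<q_{i+1}}(a_{n+q_i}-a_n)z^n-z^{q_{i+1}}\sum_{0\leq n<q_i}(a_{n+q_{i+1}}-a_n)z^n.
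\end{equation}
From now on, $s=2\cdot9^m+2$. It is important that $s$ does not depend on $i$.

\begin{proposition}\label{prop:levels}
For each $i\geq1$ there are spaces $T_{i,1},\ldots,T_{i,s}\subset\sQ$, each the span of a progression of rank at most $r$, with the following properties.
\begin{itemize}
\item[(a)] $T_{i,j}\cap\cI_{i-1}\subset\cI_0$ and $T_{i,j}\subset\cI(q_{i+1})$.
\item[(b)] $Y_i$ is tame, and $\supp Y_i\subset\bigcup_j(x_j+T_{i,j})$ for some $x_1,\ldots,x_s\in\sZ$.
\item[(c)] For every $\delta>0$ there is a product of binomials $Q$, with steps in $\bigcup_jT_{i,j}$, such that $q_i$ and $q_{i+1}$ are among the steps and $\|Qh_i\|\leq N^\delta$.
\item[(d)] Let $Z$ be $Y_i$ times a product of binomials. Then $\supp\widetilde Z$, and its intersection with any internal interval, are finite unions of pieces. Each piece has a progression of rank at most $r$ contained in some $T_{i,j}$.
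\end{itemize}
\end{proposition}

We call a product $Q$ as in (c) a \emph{$\delta$-denominator of level $i$}.

\begin{proof}
Let $(v,q)$ be $(v_i,q_{i+1})$ or $(v_{i+1},q_i)$. The corresponding sum in \eqref{eq:Y} is
\[
\sum_{\lambda\in\sZ^r,\ 0\leq\pi(\lambda)<q}\bigl(c(y(\lambda+v))-c(y(\lambda))\bigr)z^{\pi(\lambda)}.
\]
Divide $\{0\leq\pi<q\}$ into at most $9^m$ cells according to the signs of the $\ell_l-\gamma_l$ at $\lambda$ and at $\lambda+v$. The coefficient is constant on each cell. A cell where it is non-zero is a polytope contained in $\{|y|\leq2\}$, and its lattice points lie in some $E_l(v)$. Thus $Y_i$ is a linear combination, with standard coefficients, of at most $s-2$ polynomials
\begin{equation}\label{eq:cells}
\sum_{\lambda\in P_j\cap\sZ^r}z^{t_j+\pi(\lambda)}.
\end{equation}
By Lemma~\ref{lem:separation}(ii), the differences of lattice points of $P_j$ lie in a body $\cK_j=\cB_l\cap\{|\pi|\leq q_{i+1}\}$. Let $T_{i,j}$ be the span of the progression given by Lemma~\ref{lem:convex}(ii) for $\cK_j$ and $\pi$. Complete the list with $\Q q_i$, $\Q q_{i+1}$ and zero spaces. Then (a) follows from Lemma~\ref{lem:separation}(i), and the inclusion in (b) is clear.

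We check that $Y_i$ is tame. Let $\lambda,\lambda'\in E_l(v)$ be such that $\pi(\lambda-\lambda')$ is standard. Then $w=\lambda-\lambda'$ is standard, since $|y(w)|\leq4$. For the standard form $\ell_l$ we have $|\ell_l(w)|\leq|\ell_l(v)|=o(1)$, so $\ell_l(w)=0$. A non-zero standard integer form $h$ vanishes on $\Z^r\cap\ker\ell_l$, and $h(e)\neq0$ by our reduction. The equation $\pi(w)h(e)=h(0,y(w))$ leaves only finitely many possibilities for $w$. This proves (b).

For (c), apply Proposition~\ref{prop:polytope}, by transfer, to each pair $(P_j,\cK_j)$. Here $X$ is moderate, and we choose $\epsilon$ with $X^\epsilon\leq N^{\delta/2}$. Each resulting vector $w$ is non-zero and has $|y(w)|\leq4/5$, so $\pi(w)\neq0$. Also $\pi(w)\in T_{i,j}$. Applying $\Delta_w$ corresponds to multiplying \eqref{eq:cells} by $1-z^{\pi(w)}$. Let $Q$ be the product of all the $1-z^{|\pi(w)|}$ and of $(1-z^{q_i})(1-z^{q_{i+1}})$. Then $\|Qh_i\|\ll N^{\delta/2}$.

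For (d), note that $Z$ is a finite combination of polynomials \eqref{eq:cells} with various shifts $t$ in place of $t_j$. Put $\lambda_n=(n,\lfloor n\theta\rfloor)$. The lattice points $\lambda\in P_j$ with $t+\pi(\lambda)=n$ are among the points $\lambda_n-\lambda_t+(0,\mathbf m)$ with $|\mathbf m|\leq3$. Their number therefore depends only on the signs of finitely many affine functions at $\lambda_n$. Whether $n$ belongs to $\supp\widetilde Z$ is decided by the coefficients $Z_{n+l}$ with $|l|\leq C$, for a suitable $C$. So finitely many hyperplanes cut the set $\{y\in[0,1)^d\}$ into convex cells in such a way that the set in (d) is the union of the images under $\pi$ of the lattice points of some bounded cells. Each of these images lies in a translate of some $\pi(P_j\cap\sZ^r)$, hence in a coset of $T_{i,j}$. We conclude with Lemma~\ref{lem:convex}(i).
\end{proof}

\section{Non-vanishing mismatches}\label{sec:mismatches}

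\emph{In this section and the next, we assume that $\xi$ is algebraic and $\xi\notin K$.} We first show that multiplication by binomials leaves many non-vanishing chains.

\begin{proposition}\label{prop:many}
Let $Q$ be a product of binomials whose steps include $q_i$ and $q_{i+1}$, and suppose that $\|Qh_i\|\leq N^{1/2}$. There is $\eta>0$ with the following property. Let $Q'$ be any product of binomials each of whose steps lies in $\cI(q_i)$ or outside $\cI_i$, and let $Z=Q'Qh_i$. Then $|\supp\widetilde Z|_{q_i}\geq N^\eta$.
\end{proposition}

\begin{proof}
Put $Z_0=Qh_i$ and $\cX_0=\supp\widetilde Z_0\cap[0,N^2q_i]$. Since $Q$ has finitely many factors, there are $\eta_0>0$ and an interval $(X,N^{\eta_0}X)\subset[Nq_i,N^2q_i]$ that contains no step of $Q$.

\begin{claim}\label{claim:everyscale}
If $\tau>0$ and $X\leq X'<N^\tau X'\leq N^{\eta_0}X$, then $\cX_0$ meets $[X',N^\tau X']$.
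\end{claim}

\begin{proof}[Proof of the claim]
Let $Q_1$ be the product of the factors of $Q$ with step at most $X$. Then
\[
\widetilde Z_0(\alpha)=Q(\alpha)(\xi_{i+1}-\xi_i)=Q_1(\alpha)(\xi-\xi_i)+O(\alpha^{N^{\eta_0}X}).
\]
Let $F$ be the part of $\widetilde Z_0$ on $[0,X')$. If the claim fails, then
\[
\zeta:=Q_1(\alpha)(\xi-\xi_i)-F(\alpha)=O(\alpha^{N^\tau X'}).
\]
Now $\zeta\neq0$ because $\xi\notin K$. Moreover $\zeta$ lies in the ultrapower of the number field $K(\xi)$ and has logarithmic height $O(X')$. Liouville's inequality gives $|\zeta|\geq\exp(-O(X'))$, a contradiction.
\end{proof}

By Proposition~\ref{prop:levels}(d), $\cX_0$ is a union of a finite number $n_0$ of pieces. Put $\tau=\eta_0/(2n_0(r+2))$. By the claim, $\cX_0$ has a point in $[N^{2l\tau}X,N^{(2l+1)\tau}X]$ for each $0\leq l<n_0(r+2)$. Some piece, with progression $B$, contains $r+2$ of these points. Subtract the smallest from the others and apply Lemma~\ref{lem:scales} with $L=Nq_i$. With $\eta=\tau/(r+2)$, we obtain
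\[
|\cX_0|_{Nq_i}\geq|B|_{Nq_i}\geq N^\eta.
\]

Cut $Z_0$ into blocks at all gaps longer than $N^{1/3}q_i$. Each block has diameter at most $N^{5/6}q_i$. Hence at least $N^\eta$ blocks meet $\cX_0$, and by \eqref{eq:chains} they do not vanish at $\alpha$. On $\cI_i$, the coefficients of $Z$ are those of $Q''Z_0$, where $Q''$ consists of the factors of $Q'$ with step $O(q_i)$. The products of the blocks by $Q''$ have supports at mutual distances greater than $q_i$. So each of our $N^\eta$ blocks gives a sum of chains of $Z$ that does not vanish at $\alpha$. Each such sum contains a term of $\widetilde Z$.
\end{proof}

The next proposition is the key to the descent. It finds a place where the nearby non-vanishing chains occupy few scales. The number of binomials is arbitrary, but the number of cosets and the rank in the conclusion depend only on $r$ and $s$. We put $\rho=6rs+1$.

\begin{proposition}\label{prop:isolated}
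Let $p\geq1$ and $i=p+2$. Let $\mathcal T$ be the family of the $3s$ spaces $T_{l,j}$ with $p+1\leq l\leq p+3$. Let
\[
Z=Y_i\prod_{v\in V}(1-z^v),\qquad\cX=\supp\widetilde Z,
\]
where $V$ is a finite family of steps, each lying in $\cI_{p+1}\setminus\cI_p$ or in a member of $\mathcal T$. Suppose that $0<|\cX|\ll N^\delta$. Let $\Sigma\subset\sZ$ be a bounded internal set with $|\Sigma|=o(|\cX|_{L_p})$. Then there are $x\in\cX$ and a progression $D$ of rank at most $\rho$, with $|D|_{L_0}\ll N^{3s\delta}$, such that:
\begin{itemize}
\item[(i)] $x+\cI_p$ does not meet $\Sigma$;
\item[(ii)] $\cX\cap(x+\cI_p)$ is contained in $s$ cosets of $\langle D\rangle$;
\item[(iii)] $x$ is the least element of $\cX\cap(x+\cI_p)$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $L=L_p$. Write $\cX$ as a finite union of pieces by Proposition~\ref{prop:levels}(d). Choose a piece $A_0$ with $|A_0|_L\gg|\cX|_L$, and let $B$ be its progression. Put
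\[
H=\langle B\rangle,\qquad\Omega=H+\cI_p.
\]
Let $V_0$ consist of the steps in $V$ that belong to $\Omega$, and let $V_1$ consist of the others. Since $H$ lies in some $T_{i,j}$, we have $H\cap\cI_{p+1}\subset\cI_0$, and so $\Omega\cap\cI_{p+1}=\cI_p$. Therefore each $v\in V_0$ lies in a member of $\mathcal T$.

\begin{claim}\label{claim:W}
For $T\in\mathcal T$ put $W_T=(T+H)\cap\cI_p$, and let $W=\Q+\sum_TW_T$. Then $W=\langle D\rangle$ for a progression $D$ of rank at most $\rho$ with $|D|_{L_0}\ll N^{3s\delta}$. Moreover $V_0\subset H+W$.
\end{claim}

\begin{proof}[Proof of the claim]
Write $T=\langle B_T\rangle$. Let $u_l,M_l$ be the data of the progression $B_T+B$, which has rank at most $2r$. Apply Lemma~\ref{lem:convex}(ii) to the body defined by $|m_l|\leq M_l$ and $|\sum m_lu_l|\leq L$, with $\phi(\mathbf m)=\sum m_lu_l$. We find $W_T=\langle D_T\rangle$, where $D_T$ has rank at most $2r$ and
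\[
D_T\subset(CB_T+CB)\cap[-CL,CL].
\]
For $h\in CB$, two elements of $D_T\cap(h+CB_T)$ differ by an element of $2CB_T\cap[-2CL,2CL]$. By Proposition~\ref{prop:levels}(a), the largest element of this internal set is $O(L_0)$. Hence $|D_T|_{L_0}\ll|CB|\ll|\cX|\ll N^\delta$. Take $D=\{-1,0,1\}+\sum_TD_T$.

Finally, let $v\in V_0\cap T$, and write $v=h+w$ with $h\in H$ and $w\in\cI_p$. Then $w\in W_T$.
\end{proof}

Call a coset of $\Omega$ \emph{heavy} if it contains an internal set $A\subset\cX$ with $|A|_L\gg|\cX|_L$. The coset containing $A_0$ is heavy.

\begin{claim}\label{claim:heavy}
There are finitely many heavy cosets.
\end{claim}

\begin{proof}[Proof of the claim]
A heavy coset contains an internal subset $A'$ of some piece $A$ with $|A'|_L\gg|\cX|_L$. It suffices to show that such a piece $A$ meets only finitely many cosets of $\Omega$. Suppose that $b_1,\ldots,b_n\in A$ lie in distinct cosets. The sets $A'+b_l$ also lie in distinct cosets, so they are at mutual distances greater than $L$. Thus $n|A'|_L\leq|A+A|_L$. As $A$ is a piece, $|A+A|_L\ll|A|_L\leq|\cX|_L$. This bounds $n$.
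\end{proof}

Choose a total order, compatible with addition, on the $\Q$-vector space $\sQ/\Omega$. For $v\in V_1$, let $v'=\pm v$ be positive in this order. Let $\mathcal E$ be the countable set of sums $\sum_{v\in V_1}n_vv'$ with standard integers $n_v\geq0$, not all zero. Every element of $\mathcal E$ is positive in $\sQ/\Omega$.

In the least heavy coset, choose an internal set $A\subset\cX$ with $|A|\gg|\cX|_L$ whose points are at mutual distances greater than $L$. Fix $w\in\mathcal E$ and $C$. Only $o(|A|)$ points $x\in A$ are such that $x-w$ is within $CL$ of $\cX$, since otherwise the smaller coset containing $A-w$ would be heavy. Also, only $O(|\Sigma|)=o(|A|)$ points of $A$ are within $CL$ of $\Sigma$. By countable saturation, some $x\in A$ avoids all these exceptional sets. It satisfies (i) and
\begin{equation}\label{eq:first}
(x-w+\cI_p)\cap\cX=\emptyset\qquad\text{for all }w\in\mathcal E.
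\end{equation}

We now prove (ii). For a family $M=(M_v)_{v\in V_1}$ of standard positive integers, put
\[
\Pi_M=\prod_{v\in V_1}\bigl(1+z^{v'}+\cdots+z^{(M_v-1)v'}\bigr).
\]
Then $\Pi_M-1$ has its support in $\mathcal E$, and
\begin{equation}\label{eq:inflate}
Z\Pi_M=\pm z^tY_i\prod_{v\in V_0}(1-z^v)\prod_{v\in V_1}(1-z^{M_vv'})
\end{equation}
with $t$ independent of $M$. Let $x'\in\cX\cap(x+\cI_p)$. By \eqref{eq:local} and \eqref{eq:first}, we have $Z[x'-w]=0$ for all $w\in\mathcal E$. Therefore $(Z\Pi_M)[x']=Z[x']\neq0$, and $x'+\Z$ meets the support of $Z\Pi_M$. By \eqref{eq:inflate}, Proposition~\ref{prop:levels}(b) and Claim~\ref{claim:W}, there are $j\leq s$ and a subfamily $V'\subset V_1$ such that
\begin{equation}\label{eq:affine}
x'-t-x_j-\sum_{v\in V'}M_vv'\in T_{i,j}+H+W.
\end{equation}
For fixed $x'$, $j$ and $V'$, the solutions $M\in\Q^{V_1}$ of \eqref{eq:affine} form an affine subspace, possibly empty. As $(j,V')$ varies, these finitely many subspaces cover all families of positive integers. So one of them is the whole space and contains $M=0$. Thus $x'\in t+x_j+T_{i,j}+H+W$ for some $j$. Since $W\subset\cI_p$, two points $x'$ with the same $j$ differ by an element of
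\[
(T_{i,j}+H+W)\cap\cI_p=W_{T_{i,j}}+W=W.
\]
This proves (ii).

Finally, let $A'$ be a piece that meets $x+\cI_p$. By Proposition~\ref{prop:levels}(a), the internal set $A'\cap[x-L_{p+1},x+L_{p+1}]$ lies in one coset of $\cI_0$. It therefore equals $A'\cap(x+\cI_p)$. So $\cX\cap(x+\cI_p)$ is internal, and we may replace $x$ by its least element.
\end{proof}

\section{Proof of the main theorem}\label{sec:descent}

Let $0\leq\mu<\nu$. We say that a polynomial $G$ has \emph{type $(\mu,\nu)$} if
\[
\supp G\subset[0,L_\mu]\cup[L_\nu,\infty)
\]
and the part of $G$ on $[0,L_\mu]$ does not vanish at $\alpha$. Recall our assumption that $\xi$ is algebraic and $\xi\notin K$.

\begin{proposition}\label{prop:descent}
For all $k,\mu\geq0$ there are $\nu=\nu(k,\mu)>\mu$ and $\epsilon=\epsilon(k,\mu)>0$ with the following property. If $G_0,\ldots,G_k$ are polynomials with $\|G_j\|\leq N^\epsilon$, and $G_k$ has type $(\mu,\nu)$, then
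\[
\Bigl|\sum_{j=0}^kG_j(\alpha)\xi_\sigma^j\Bigr|>\alpha^{L_\nu}\qquad\text{for every }\sigma\geq\nu.
\]
\end{proposition}

\begin{proof}
We use induction on $k$. For $k=0$, take $\nu=\mu+1$ and $\epsilon=1$. By \eqref{eq:liouville},
\[
|G_0(\alpha)|\geq N^{-g}\alpha^{L_\mu}-N\alpha^{L_\nu}>\alpha^{L_\nu}.
\]
Now let $k\geq1$, and assume the result for $k-1$.

\smallskip
\textbf{Step 1: choice of the parameters.} Let $M=2s(\rho+2)$. Define
\[
\mu_0=\mu,\qquad\mu_{t+1}=\nu(k-1,\mu_t+1)\quad(0\leq t<M),
\]
and let $\epsilon'$ be the least of the numbers $\epsilon(k-1,\mu_t+1)$. Put
\[
p=\mu_M+1,\qquad i=p+2,\qquad\nu=p+3.
\]
Choose $\delta>0$ with $(k+2)\delta\leq\min(\epsilon',1/2)$ and $3s(\rho+1)\delta<1$. Let $Q_i$ be a $\delta$-denominator of level $i$. Let $\eta$ be given by Proposition~\ref{prop:many} for the product $Q_i^k$. Finally, put $\epsilon=\min(\delta,\eta/3)$.

Suppose that the conclusion fails for some $G_0,\ldots,G_k$ and some $\sigma\geq\nu$. Let $u$ be the part of $G_k$ on $[0,L_\mu]$.

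\smallskip
\textbf{Step 2: a relation for $\xi_p$.} For $p\leq l<\sigma$ with $l\neq i$, let $Q_l$ be an $\epsilon$-denominator of level $l$. Put
\[
Q=\prod_{p\leq l<\sigma}Q_l,\qquad S=Q(f_\sigma-f_p)=\sum_{p\leq l<\sigma}Qh_l.
\]
Then $\|S\|\ll N^\delta$. Define polynomials $\Gamma_j$ by the following identity in an indeterminate $\mathsf X$:
\[
\sum_{j=0}^k\Gamma_j\mathsf X^j=\sum_{j=0}^kG_jQ^{k-j}(Q\mathsf X+S)^j.
\]
Since $0<Q(\alpha)\leq1$, we have
\begin{equation}\label{eq:relation}
\Bigl|\sum_{j=0}^k\Gamma_j(\alpha)\xi_p^j\Bigr|\leq\alpha^{L_\nu},\qquad\|\Gamma_j\|\leq N^{(k+2)\delta}.
\end{equation}
The two leading coefficients are
\[
\Gamma_k=G_kQ^k,\qquad\Gamma_{k-1}=kG_kQ^kh_i+E,
\]
where $E=kG_k\sum_{l\neq i}Q^kh_l+G_{k-1}Q^k$. The set $\Sigma=\supp\Gamma_k\cup\supp E$ satisfies $|\Sigma|\ll N^{2\epsilon}$, so $|\Sigma|=o(N^\eta)$.

\smallskip
\textbf{Step 3: choice of a mismatch.} Split the factors of $Q^k$ as $Q^k=Q_{\rm lo}Q_{\rm mid}Q_{\rm hi}$, as follows.
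\begin{itemize}
\item $Q_{\rm lo}$ consists of the factors of levels $l\neq i$ whose step lies in $\cI_p$.
\item $Q_{\rm hi}$ consists of the factors whose step lies outside $\cI(q_{i+1})$.
\item $Q_{\rm mid}$ consists of all other factors.
\end{itemize}
Proposition~\ref{prop:levels}(a) gives the following information. The product $Q_{\rm mid}$ contains $Q_i^k$, and all its factors have level at most $i+1=p+3$. Its steps of level $p$ lie in $\cI_{p+1}\setminus\cI_p$. Its steps of levels $p$ and $p+1$ lie in $\cI(q_i)$, and those of level $i+1$ lie outside $\cI_i$. Each step of $Q_{\rm lo}$ lies in $\cI_0$ or outside $\cI_{p-1}$.

Put $Z=Q_{\rm mid}h_i$ and $\cX=\supp\widetilde Z$. Then $\|Z\|\ll N^\delta$, and $\cX$ consists of non-negative elements of $\cI(q_{i+1})$. Proposition~\ref{prop:many} gives $|\cX|_{L_p}\geq|\cX|_{q_i}\geq N^\eta$. So Proposition~\ref{prop:isolated} applies to $Z$ and $\Sigma$, and provides $x$ and $D$.

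\begin{claim}\label{claim:gap}
There is $t<M$ such that $\cX$ contains no point $x+w$ with $L_{\mu_t}<w<L_{\mu_{t+1}}$.
\end{claim}

\begin{proof}[Proof of the claim]
Otherwise, choose such a $w$ for each even $t<M$. These $s(\rho+2)$ numbers lie in $\cI_p$ and exceed $L_0$, and each is at least $N$ times the previous one. By Proposition~\ref{prop:isolated}(ii), $\rho+2$ of them lie in one coset of $\langle D\rangle$. Subtract the smallest of these from the others. Since $3s(\rho+1)\delta<1$, the resulting elements contradict Lemma~\ref{lem:scales} with $\tau=1$ and $L=L_0$.
\end{proof}

Replace $\Gamma_{k-1}$ by $kG_kQ_{\rm lo}Q_{\rm hi}\widetilde Z+E$. Its value at $\alpha$ does not change, and \eqref{eq:relation} still holds. All exponents in $G_k-u$ and in $Q_{\rm hi}-1$ are positive and lie outside $\cI(q_{i+1})$. Together with Proposition~\ref{prop:isolated}(i), this shows that
\begin{equation}\label{eq:germ}
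\text{on $x+\cI_p$, $\Gamma_k$ has no terms and $\Gamma_{k-1}$ agrees with $kuQ_{\rm lo}\widetilde Z$.}
\end{equation}

\smallskip
\textbf{Step 4: a relation of smaller degree.} The supports of the $\Gamma_j$ have $O(N^{1/2})$ points in total, and $L_p=N^3q_p$. So there are integers
\[
n_1\in[x-L_p,x-L_p/2],\qquad n_2\in[x+L_p/2,x+L_p]
\]
at distance greater than $Nq_p$ from all these supports. The polynomial
\[
F=\sum_{j=0}^k\Gamma_jU_p^j(1-z^{q_p})^{k-j}
\]
has moderate norm, and $|F(\alpha)|\leq\alpha^{L_\nu}$ by \eqref{eq:relation}.

Let $n\in\{n_1,n_2\}$. The factors $U_p^j(1-z^{q_p})^{k-j}$ have support in $[0,kq_p]$. Hence the part $F_{\leq n}$ of $F$ on $(-\infty,n]$ comes exactly from the parts of the $\Gamma_j$ on $(-\infty,n]$, and all other terms of $F$ have exponent greater than $n+N$. Also $n=O(q_\nu)$, so $L_\nu>n+N$. It follows that
\[
|F_{\leq n}(\alpha)|\leq(1+\|F\|)\alpha^{n+N}.
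\]
As $\alpha^N$ is negligible, \eqref{eq:liouville} forces $F_{\leq n}(\alpha)=0$.

Let $G'_j$ be $z^{-x}$ times the part of $\Gamma_j$ on $(n_1,n_2]$. Then $\|G'_j\|\leq N^{\epsilon'}$, and $G'_k=0$ by \eqref{eq:germ}. Subtracting the equations for $n_1$ and $n_2$ gives
\begin{equation}\label{eq:lower}
\sum_{j=0}^{k-1}G'_j(\alpha)\xi_p^j=0.
\end{equation}

It remains to find the type of $G'_{k-1}$. Let $t$ be as in Claim~\ref{claim:gap}. Let $Z'$ be the part of $\widetilde Z$ on $[x,x+L_{\mu_t}]$, and let $Q_0$ consist of the factors of $Q_{\rm lo}$ with step in $\cI_0$. The other steps of $Q_{\rm lo}$ exceed $L_{p-1}\geq L_{\mu_{t+1}}$. The exponents of $uQ_{\rm lo}$ are non-negative and lie in $\cI_p$. By \eqref{eq:germ} and Proposition~\ref{prop:isolated}(iii), $G'_{k-1}$ has no negative exponents. By Claim~\ref{claim:gap}, its part on $[0,L_{\mu_{t+1}})$ is
\[
u'=kuQ_0z^{-x}Z'.
\]
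The degree of $u'$ is $O(L_{\mu_t})$, which is less than $L_{\mu_t+1}$. Again by Claim~\ref{claim:gap}, $Z'$ is a non-empty sum of complete chains of $Z$, none of which vanishes at $\alpha$. So $Z'(\alpha)\neq0$ by \eqref{eq:chains}, and $u'(\alpha)\neq0$. Thus $G'_{k-1}$ has type $(\mu_t+1,\mu_{t+1})$. Since $p\geq\mu_{t+1}=\nu(k-1,\mu_t+1)$, equation \eqref{eq:lower} contradicts the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\xi\notin K$ is a root of a polynomial $P\in\Z[\mathsf X]$ of degree $k\geq1$. Apply Proposition~\ref{prop:descent} with $\mu=0$ and $\sigma=\nu+1$, taking for the $G_j$ the coefficients of $P$. We get $|P(\xi_\sigma)|>\alpha^{L_\nu}$. On the other hand,
\[
P(\xi_\sigma)=P(\xi_\sigma)-P(\xi)=O(\alpha^{q_\sigma}),
\]
and $q_\sigma\geq NL_\nu$. This is a contradiction.
\end{proof}

\section{Bracket words and billiard words}\label{sec:applications}

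We return to standard numbers. For a word over $\{0,\ldots,b-1\}$, the number $\sum a_nb^{-n}$ is rational if and only if the word is eventually periodic.

\begin{proof}[Proof of Corollary~\ref{cor:bracket}]
Every generalized linear map has the form $g(n)=\omega n+\phi(\{n\theta\})$, where $\omega\in\R$, $\theta\in\R^d$ for some $d$, and $\phi$ is affine on each member of a finite partition of $[0,1)^d$ into polytopes. Indeed, the maps of this form include the affine maps and are closed under sums and real multiples. Since $\phi$ is bounded,
\[
\{g(n)\}=\bigl\{\{n\omega\}+\phi(\{n\theta\})\bigr\}
\]
is a piecewise affine function of $\{n(\theta,\omega)\}$. So $\lfloor g\rfloor=g-\{g\}$ is also of this form.

The residue of $\lfloor g_j\rfloor$ modulo $b$ is $\lfloor b\{g_j/b\}\rfloor$, which is therefore a polyhedral coding. A function of finitely many polyhedral codings is a polyhedral coding on the product torus. We conclude with Theorem~\ref{thm:main}.
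\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Put $\theta=(\sqrt2/2,\sqrt3/2)$. Then $a_n=1$ exactly when $\{n\theta\}$ lies in the square $S=[1/2,1)^2$. The numbers $1,\theta_1,\theta_2$ are algebraic and linearly independent over $\Q$. Let $\|\cdot\|$ denote the distance to the nearest integer. By Schmidt's theorem \cite{Sch},
\[
\max(\|q\theta_1\|,\|q\theta_2\|)\gg_\epsilon q^{-1/2-\epsilon}.
\]
By a theorem of Niederreiter \cite{Nie}, the first $n$ multiples of $\theta$ have discrepancy $O_\epsilon(n^{-1+\epsilon})$. Hence any $n$ consecutive multiples meet every axis-parallel rectangle of the torus with area at least $C_\epsilon n^{-1+\epsilon}$.

The set $S\setminus(S-q\theta)$ contains such a rectangle of area $\frac12\max(\|q\theta_1\|,\|q\theta_2\|)$. So if $a_j=a_{j+q}$ for $n$ consecutive values of $j$, then $n\ll_\epsilon q^{1/2+\epsilon}$. It follows that $\mathbf a$ is not eventually periodic, that $\Dio(\mathbf a)=1$, and that $p(n)\gg_\epsilon n^{2-\epsilon}$. By \cite[Proposition~2.1]{N1}, $\Dio(\mathbf a)=1$ is equivalent to $\Rdio(\mathbf a)=1$. The last assertion follows from Theorem~\ref{thm:main}.
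\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:billiard}]
As recalled in the introduction, $\mathbf a$ is a polyhedral coding. Its letter frequencies are proportional to the absolute values of the coordinates of the direction. One of the frequencies is therefore irrational, so $\mathbf a$ is not eventually periodic. Apply Theorem~\ref{thm:main}.
\end{proof}

\section{Final remarks}\label{sec:final}

The hypothesis on $\beta$ enters through \eqref{eq:liouville}, which lets us split a relation at a gap that is short compared with its position. For rotations of the circle, no such hypothesis is needed \cite{N1,N2}.

\begin{question}
Does Theorem~\ref{thm:main} hold for every algebraic number $\beta$ with $|\beta|>1$?
\end{question}

Proposition~\ref{prop:polytope} requires flat boundaries and a linear orbit. Our proof therefore says nothing about curved partitions, or about bracket words of higher degree.

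\begin{question}
Does Theorem~\ref{thm:main} hold for the coding of a translation of $\R^2/\Z^2$ by a disc and its complement?
\end{question}

\begin{question}
Let $a_n=\lfloor n^2\sqrt2\rfloor\bmod2$. Is $\sum a_n2^{-n}$ transcendental?
\end{question}

\end{document}
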